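\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\dKZ}{{\rm dKZ}}

\title{Recessive solutions and the monodromy of dynamical KZ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's theorem that a single Stokes matrix determines the braid group monodromy of the dynamical Knizhnik--Zamolodchikov equations. Each column of the canonical solution is obtained as the fastest decaying solution along a ray adapted to that column. The proof covers every nonzero value of the parameter, needs neither resummation nor isomonodromy theory, and evaluates the Stokes matrix as well.
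\end{abstract}

\maketitle

\section{Introduction}

The dynamical Knizhnik--Zamolodchikov ($\dKZ$) equation of Felder, Markov, Tarasov and Varchenko \cite{FMTV} adds a constant term to the KZ equation, and this term makes infinity an irregular singularity. Xu \cite{Xu} showed that its monodromy, for any number of points, is governed by the Stokes matrix of the two-point equation. It follows that this matrix solves the Yang--Baxter equation.

The aim of this note is to prove Xu's theorem by elementary means. The only estimate required is a contraction bound for one integral equation.

\subsection{Monodromy of the $\dKZ$ equations}
Let $V=\IC^m$, with basis $e_\alpha$ and matrix units $E_{\alpha\beta}$. Let $\Omega=\sum E_{\alpha\beta}\otimes E_{\beta\alpha}$ be the flip of $V^{\otimes2}$, and put $[\Omega]=\sum E_{\alpha\alpha}\otimes E_{\alpha\alpha}$. Fix $\kappa\in\IC^\times$ and a diagonal matrix $u$ with distinct entries. As in \cite{Xu}, we take $u/\kappa$ purely imaginary. After renumbering the basis, write
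\[
\iota=\sqrt{-1},\qquad h=1/\kappa,\qquad q=e^{\pi\iota h},\qquad
u/\kappa=\iota\theta,\qquad \theta={\rm diag}(\theta_1<\dots<\theta_m).
\]
The $\dKZ_n$ equation for a function with values in $V^{\otimes n}$ is
\begin{equation}\label{dKZ}
df=\omega f,\qquad
\omega=\iota\sum_j\theta^{(j)}dz_j+h\sum_{j<k}\Omega_{jk}\,d\log(z_j-z_k),
\end{equation}
where the indices show the tensor factors acted on. For $x\in\IR^n$ let $L(x)=\min_{j\ne k}|x_j-x_k|$. On the chamber $D=\{x\in\IR^n\mid x_1>\dots>x_n\}$ define, using real logarithms,
\[
\Phi(x)=e^{\iota\sum_j x_j\theta^{(j)}}\prod_{j<k}(x_j-x_k)^{h[\Omega]_{jk}}.
\]

\begin{thm}[Xu]\label{main}
For every $\kappa\neq0$, equation \eqref{dKZ} has a unique fundamental solution $F$ on $D$ which preserves the weight spaces of $V^{\otimes n}$ and satisfies $F(x)\Phi(x)^{-1}\to1$ as $L(x)\to\infty$. In the basis given by the columns of $F$, the monodromy representation of the braid group $B_n$ is
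\[
b_i\longmapsto T_i\circ R^{i,i+1},\qquad i=1,\dots,n-1.
\]
Here $T_i=\Omega_{i,i+1}$, and $R$ is the Stokes multiplier \eqref{R} of the $\dKZ_2$ equation.
\end{thm}

\subsection{The Stokes multiplier and the Yang--Baxter equation}
For $n=2$, the substitution $f=e^{\iota z_2(\theta^{(1)}+\theta^{(2)})}Y(z_1-z_2)$ turns \eqref{dKZ} into
\begin{equation}\label{ode}
\frac{dY}{dz}=\Big(\iota\theta^{(1)}+\frac{h\Omega}{z}\Big)Y.
\end{equation}
Let $Y_\pm=H_\pm(z)e^{\iota z\theta^{(1)}}z^{h[\Omega]}$ be its canonical solutions on the right and left half planes, with $\arg z=0$ and $\arg z=\pi$ on the two real half lines (see the Appendix). The counterclockwise continuation of $Y_+$ to the left half plane equals $Y_-S$ for a constant matrix $S$, the Stokes matrix. The Stokes multiplier is
\begin{equation}\label{R}
R=e^{\pi\iota h[\Omega]}S=q^{[\Omega]}S.
\end{equation}
The choice between $S$ and $S^{-1}$ is tied to the branch of $\log z$. Section \ref{conv} matches our conventions with the formulas printed in \cite{Xu}.

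\begin{thm}[Xu]\label{YB}
The multiplier $R$ satisfies $R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}$.
\end{thm}

The proof also shows that $R$ equals Jimbo's matrix \cite{Ji}
\begin{equation}\label{Rq}
R_q=q^{[\Omega]}+(q-q^{-1})\sum_{\alpha<\beta}E_{\beta\alpha}\otimes E_{\alpha\beta}.
\end{equation}
This evaluation is known (see \cite{Xu2}), but we do not assume it.

\subsection{The method}
The exponentials attached to one weight space are $e^{\iota\langle\lambda,z\rangle}$, where $\lambda$ runs over the permutations of a fixed real vector. These vectors lie on a sphere. Hence each exponential decays faster than all the others in its own direction $\iota\lambda$, and this singles out a solution. If $\lambda_i\ge\lambda_{i+1}$, the path representing $b_i$ can be pushed to infinity in that direction without meeting a pole, so the action of $b_i$ on the solution can be read off. The Hecke relation supplies the case $\lambda_i<\lambda_{i+1}$.

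\subsection{Earlier work}
The closest work is \cite{Xu}, together with \cite{TL,TLX,Xu2,Xu3}; we compare the proofs in Section \ref{compare}. Several of our ingredients are classical. Describing Stokes data by recessive solutions is Sibuya's point of view \cite{Si}, and the integral equation below comes from Levinson's method \cite[Chapter 3]{CL}. R\"osler and de Jeu \cite{RJ} applied a theorem of Levinson type, inside a real chamber, to the closely related system for the Dunkl kernel. The Hecke relation for equations of KZ type is standard \cite{Ko,Ch,Op}. Generating a Hecke module from a distinguished vector also occurs in the Picard--Lefschetz arguments of \cite{Gr,GVX}. Our contribution is to use a different ray for each column and to translate the braid paths along it.

\section{Dynamical Knizhnik--Zamolodchikov equations}

This section contains the proofs of Theorems \ref{main} and \ref{YB}.

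\subsection{Braid groups and the Hecke relation}
The connection \eqref{dKZ} on $X_n=\{z\in\IC^n\mid z_j\ne z_k\}$ is flat \cite{FMTV}. It is also symmetric: if $\sigma_i$ exchanges $z_i$ and $z_{i+1}$ and $f(z)$ is a solution, then so is $T_if(\sigma_iz)$.

Take a base point $x\in D$ and put $w_0=x_i-x_{i+1}$. The generator $b_i$ is represented by the path $\gamma_i$ from $x$ to $\sigma_ix$ on which
\[
z_i-z_{i+1}=w_0e^{\pi\iota\tau},\qquad 0\le\tau\le1,
\]
while $z_i+z_{i+1}$ and the other coordinates stay fixed. Write $M_\gamma$ for the holonomy along a path $\gamma$. The monodromy representation is $b_i\mapsto\rho_i=T_iM_{\gamma_i}$. By flatness and symmetry, the $\rho_i$ satisfy the braid relations, and their matrices in a basis of solutions on $D$ do not depend on $x$.

\begin{pro}\label{hecke}
We have $\rho_i^2=1+(q-q^{-1})\rho_i$.
\end{pro}

\begin{proof}
On the complex line containing $\gamma_i$, with coordinate $w=z_i-z_{i+1}$, the equation reads $f'=(hT_i/w+A(w))f$. The matrix $A$ is holomorphic for $|w|\le w_0$, and $T_iA(-w)T_i=-A(w)$.

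Suppose that $2h\notin\mathbb Z$. Then the eigenvalues $\pm h$ of the residue do not differ by an integer. By the Frobenius method \cite[Chapter 4]{CL}, there is a unique fundamental solution $G(w)w^{hT_i}$ with $G$ holomorphic on the disc and $G(0)=1$. Uniqueness gives $T_iG(-w)T_i=G(w)$, so
\[
\rho_i=T_iG(-w_0)e^{\pi\iota hT_i}G(w_0)^{-1}=G(w_0)\,T_ie^{\pi\iota hT_i}\,G(w_0)^{-1}.
\]
This operator is diagonalizable with eigenvalues among $q$ and $-q^{-1}$, which gives the relation. For fixed $\theta$ and $x$ the holonomy is continuous in $h$, so the relation holds for all $h$.
\end{proof}

\subsection{Recessive solutions}
For a word $a=(a_1,\dots,a_n)$ in the letters $1,\dots,m$, put
\[
e_a=e_{a_1}\otimes\dots\otimes e_{a_n},\qquad
\lambda_a=(\theta_{a_1},\dots,\theta_{a_n})\in\IR^n.
\]
We take the $e_a$ to be orthonormal. The weight space $W_a$ is spanned by the $e_c$ with $c$ a rearrangement of $a$, and $\omega$ preserves it. We have $\Phi e_a=\Phi_ae_a$, where
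\[
\Phi_a(z)=e^{\iota\langle\lambda_a,z\rangle}\prod_{j<k,\ a_j=a_k}(z_j-z_k)^h.
\]
If $x\in\IR^n$ has distinct coordinates, the ray $x+\iota t\lambda_a$, $t\ge0$, lies in $X_n$. Call a $W_a$-valued solution $f$ along this ray \emph{normalized} if
\[
\phi(t):=e^{t|\lambda_a|^2}f(x+\iota t\lambda_a)\longrightarrow e_a\qquad(t\to\infty).
\]

\begin{pro}\label{rec}
There is $L_0\ge1$ such that, for every word $a$ and every $x\in\IR^n$ with $L=L(x)\ge L_0$, exactly one solution along $x+\iota t\lambda_a$ is normalized. Its value $\psi_a(x)$ at $t=0$ satisfies $\psi_a(x)=e_a+O(L^{-1/2})$, uniformly in $x$.
\end{pro}

\begin{proof}
Along the ray, \eqref{dKZ} becomes $\phi'=(\Lambda+B(t))\phi$, where
\[
\Lambda e_c=\big(|\lambda_a|^2-\langle\lambda_a,\lambda_c\rangle\big)e_c,\qquad
B(t)=h\sum_{j<k,\ a_j\ne a_k}
\frac{\iota(\theta_{a_j}-\theta_{a_k})\,\Omega_{jk}}{x_j-x_k+\iota t(\theta_{a_j}-\theta_{a_k})}.
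\]
For $e_c\in W_a$ we have $|\lambda_c|=|\lambda_a|$, so $\Lambda e_c=\frac12|\lambda_a-\lambda_c|^2e_c$. Thus $\Lambda e_a=0$, and $\Lambda\ge\delta>0$ on the orthogonal complement of $e_a$ in $W_a$. Moreover
\[
|B(t)|\le\frac{C}{L+t},\qquad B(t)e_a\perp e_a.
\]
The second property holds because each $\Omega_{jk}$ in the sum takes $e_a$ to a different basis vector. The constants $C$ and $\delta$ depend only on $n,\theta,h$.

Let $\phi^\parallel$ and $\phi^\perp$ be the components of $\phi$ along and orthogonal to $e_a$. Consider the Banach space of continuous maps $\phi:[0,\infty)\to W_a$ for which
\[
\|\phi\|=\sup_t\big(|\phi^\parallel(t)|+(L+t)^{1/2}|\phi^\perp(t)|\big)
\]
is finite, and the operator
\[
(K\phi)(t)=-\int_t^\infty e^{(t-s)\Lambda}B(s)\phi(s)\,ds.
\]
Only $\phi^\perp$ contributes to $(K\phi)^\parallel$. Therefore
\begin{equation}\label{est}
|(K\phi)^\parallel(t)|\le\frac{2C}{(L+t)^{1/2}}\|\phi\|,\qquad
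|(K\phi)^\perp(t)|\le\frac{C}{\delta(L+t)}\sup|\phi|.
\end{equation}
Hence $\|K\|\le C(2+\delta^{-1})L^{-1/2}$ for $L\ge1$, and we choose $L_0$ so that this is at most $1/2$. The equation $\phi=e_a+K\phi$ then has a unique solution in our space, and $\|\phi-e_a\|\le2\|K\|$. This $\phi$ solves the differential equation and tends to $e_a$ by \eqref{est}.

Conversely, let $\phi$ be any solution tending to $e_a$. Variation of constants gives
\[
\phi(t)=e^{(t-t')\Lambda}\phi(t')-\int_t^{t'}e^{(t-s)\Lambda}B(s)\phi(s)\,ds,
\]
and the first term tends to $e_a$ as $t'\to\infty$. So $\phi^\perp=(K\phi)^\perp$. The second estimate in \eqref{est}, which needs only that $\phi$ is bounded, shows that $\|\phi\|<\infty$. Thus $\phi=e_a+K\phi$, and uniqueness follows.
\end{proof}

By symmetry and uniqueness,
\begin{equation}\label{sym}
T_i\psi_a(\sigma_ix)=\psi_{\sigma_ia}(x).
\end{equation}
The next statement controls both the dependence of $\psi_a$ on $x$ and its braiding.

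\begin{pro}\label{transport}
Let $\gamma$ be a smooth path between real points $x,x'$ with $L(x),L(x')\ge L_0$. If $\gamma+\iota t\lambda_a$ lies in $X_n$ for all $t\ge0$, then
\[
M_\gamma\psi_a(x)=\mu\,\psi_a(x'),\qquad \mu=\exp\int_\gamma d\log\Phi_a.
\]
\end{pro}

\begin{proof}
Let $M_t$ be the holonomy along $\gamma+\iota t\lambda_a$. Pull $\omega$ back to this path. The terms $\Omega_{jk}\,d\log(z_j-z_k)$ with $a_j\ne a_k$ tend to zero uniformly as $t\to\infty$, and the other terms do not depend on $t$. So $M_t$ tends to the holonomy $M_\infty$ along $\gamma$ of
\[
\omega_a=\iota\sum_j\theta^{(j)}dz_j+h\sum_{j<k,\ a_j=a_k}\Omega_{jk}\,d\log(z_j-z_k).
\]
Since $\omega_ae_a=(d\log\Phi_a)e_a$, we get $M_\infty e_a=\mu e_a$.

Let $f$ be the normalized solution along the ray from $x$. By flatness, the function $t\mapsto M_tf(x+\iota t\lambda_a)$ is a solution along the ray from $x'$. Its initial value is $M_\gamma\psi_a(x)$, and its product with $e^{t|\lambda_a|^2}$ tends to $M_\infty e_a=\mu e_a$. The claim follows from the uniqueness in Proposition \ref{rec}.
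\end{proof}

\subsection{The canonical solution}
The set $\{x\in D\mid L(x)\ge L_0\}$ is convex, and Proposition \ref{transport} applies to every segment in it. Hence $\Phi_a(x)\psi_a(x)$ is a solution of \eqref{dKZ} on this set.

\begin{defi}
Let $F_a$ be the continuation of $\Phi_a\psi_a$ to $D$, and let $F$ be the matrix solution with $Fe_a=F_a$.
\end{defi}

By construction $F$ preserves weight spaces. Proposition \ref{rec} gives $F\Phi^{-1}=1+O(L^{-1/2})$, so $F$ is a fundamental solution. Its behaviour along a single real ray already determines it.

\begin{pro}\label{unique}
Let $\tilde F$ be a matrix solution on $D$ which preserves weight spaces. If, for some $\xi\in D$, we have $\tilde F(r\xi)\Phi(r\xi)^{-1}\to1$ as $r\to+\infty$, then $\tilde F=F$.
\end{pro}

\begin{proof}
The constant matrix $N=F^{-1}\tilde F$ preserves weight spaces, and $\Phi N\Phi^{-1}\to1$ along the ray. That is, $N_{ac}\Phi_a(r\xi)/\Phi_c(r\xi)\to\delta_{ac}$. If $c$ is a rearrangement of $a$, then $\Phi_a$ and $\Phi_c$ contain equally many factors $(z_j-z_k)^h$, and their exponential factors have modulus one on $D$. So $|\Phi_a(r\xi)/\Phi_c(r\xi)|$ is a nonzero constant, which forces $N=1$.
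\end{proof}

\subsection{The braid group action}

\begin{thm}\label{action}
For $x\in D$ we have $\rho_iF(x)=F(x)\,T_iR_q^{i,i+1}$. Equivalently,
\[
\rho_iF_a(x)=
\begin{cases}
F_{\sigma_ia}(x),& a_i>a_{i+1},\\
q\,F_a(x),& a_i=a_{i+1},\\
F_{\sigma_ia}(x)+(q-q^{-1})F_a(x),& a_i<a_{i+1}.
\end{cases}
\]
\end{thm}

\begin{proof}
We may assume $L(x)\ge L_0$. Suppose first that $a_i\ge a_{i+1}$. On $\gamma_i$, every difference $z_j-z_k$ with $j<k$ and $(j,k)\ne(i,i+1)$ has positive real part, which translation by $\iota t\lambda_a$ does not change. The difference $z_i-z_{i+1}$ is a nonzero point of the closed upper half plane, and the translation moves it upwards by $t(\theta_{a_i}-\theta_{a_{i+1}})\ge0$. So no difference vanishes, and Proposition \ref{transport} applies to $\gamma_i$.

Continue $\Phi_a$ along $\gamma_i$. The differences with positive real part keep their principal branches. The factor $(z_i-z_{i+1})^h$ is present only when $a_i=a_{i+1}$, and it is multiplied by $q$. The value at the end point is therefore $\varepsilon\,\Phi_{\sigma_ia}(x)$, where $\varepsilon=1$ if $a_i>a_{i+1}$ and $\varepsilon=q$ if $a_i=a_{i+1}$. Using \eqref{sym},
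\[
\rho_iF_a(x)=\varepsilon\,\Phi_{\sigma_ia}(x)\,T_i\psi_a(\sigma_ix)=\varepsilon\,F_{\sigma_ia}(x).
\]
This proves the first two cases. If $a_i<a_{i+1}$, the first case gives $F_a=\rho_iF_{\sigma_ia}$ at $x$. Proposition \ref{hecke} then yields
\[
\rho_iF_a=\rho_i^2F_{\sigma_ia}=F_{\sigma_ia}+(q-q^{-1})F_a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that $R=R_q$. Take $n=2$, and put $T=T_1$ and $F_\pm(z)=e^{\iota z_2(\theta^{(1)}+\theta^{(2)})}Y_\pm(z_1-z_2)$. The matrices $H_\pm$ preserve weight spaces, so they commute with $\theta^{(1)}+\theta^{(2)}$. Thus, for $x\in D$,
\[
F_+(x)=H_+(x_1-x_2)\,\Phi(x),\qquad
TF_-(\sigma_1x)\,q^{-[\Omega]}T=TH_-(x_2-x_1)T\,\Phi(x).
\]
Both left hand sides are solutions, and $H_\pm(\pm r)\to1$ as $r\to+\infty$. By Proposition \ref{unique}, both are equal to $F(x)$. By the definition of $S$,
\[
\rho_1F(x)=TM_{\gamma_1}F_+(x)=TF_-(\sigma_1x)S=F(x)\,Tq^{[\Omega]}S=F(x)\,TR.
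\]
Theorem \ref{action} for $n=2$ now gives $R=R_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{YB}]
For $n=3$, the matrices of $b_1b_2b_1$ and $b_2b_1b_2$ are $T_1T_2T_1R^{23}R^{13}R^{12}$ and $T_2T_1T_2R^{12}R^{13}R^{23}$. They coincide, and $T_1T_2T_1=T_2T_1T_2$.
\end{proof}

\section{Discussions}

\subsection{Comparison with earlier proofs}\label{compare}
The argument of \cite{Xu} has three steps. It resums a formal solution of a system of rank $m^n$ on lines through the origin. It then shows, following the isomonodromy theory of \cite{JMU}, that the sum solves the remaining equations. Finally it approximates the $n$-point system by the two-point system in an asymptotic zone; no error estimate is given for this step. Here Propositions \ref{rec} and \ref{transport} replace the first two steps. The third is unnecessary, because Theorem \ref{action} computes the monodromy for all $n$ at once.

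In \cite{TL,TLX} the Yang--Baxter equation comes from a twist that kills the KZ associator, with $h$ a formal parameter. In \cite{Xu2} the RLL relations are derived from connection formulas between six solutions of a system in two variables, first for $h\notin\mathbb Q$. The paper \cite{Xu3} treats poles of higher order by resummation and factorization of formal solutions. These works allow more general coefficients. Our proof uses two special features of the vector representation, the Hecke relation and the equality $|\lambda_c|=|\lambda_a|$, and we make no claim for other modules.

\subsection{Roots of unity}
When $q$ is not a root of unity, the Hecke algebra is semisimple. The isomorphism class of the monodromy can then be found by deforming $u$ to $0$ and using the results for the KZ equation \cite{Ko}. That route does not identify the matrices in the canonical basis, and it fails for some roots of unity. For example, take $n=2$, $m\ge2$ and $q^2=-1$. The KZ monodromy $Te^{\pi\iota hT}$ is the scalar $q$, whereas $TR_q$ is not scalar. The proof above needs no separate treatment of such values beyond the last line of the proof of Proposition \ref{hecke}.

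\section{Appendix}

\subsection{Canonical solutions of the two-point equation}
The following classical fact (see \cite{BJL}) serves only to define $R$. Let $\Theta$ be a real diagonal matrix with distinct entries, and let $A$ be any matrix, with diagonal part $[A]$. On each of the sectors $-\pi<\arg z<\pi$ and $0<\arg z<2\pi$, the equation $Y'=(\iota\Theta+A/z)Y$ has a unique solution $H(z)e^{\iota z\Theta}z^{[A]}$ such that $H\to1$ as $z\to\infty$ in closed subsectors.

Each weight space of $V^{\otimes2}$ has dimension one or two, and $\theta^{(1)}$ has simple spectrum on it. The diagonal part of $\Omega$ is $[\Omega]$. The solutions $Y_\pm$ of \eqref{ode} are the direct sums, over the weight spaces, of the solutions just described. In particular $H_\pm$ preserve weight spaces and $H_\pm(\pm r)\to1$ as $r\to+\infty$. We used nothing else about them.

\subsection{Conventions}\label{conv}
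In \cite{Xu} the Stokes matrix is introduced by $Y_-=Y_+S_+$, with $Y_+$ continued counterclockwise, and the multiplier is written $q^{[\Omega]}S_+$. The branch of $\log z$ used for $Y_-$ is not specified there. The two natural choices lead to the following readings.

With our branch $\arg z=\pi$, one has $S_+=S^{-1}$. The multiplier must then be read as $R=q^{[\Omega]}S_+^{-1}$, which is the form used in \cite[Proposition 3.9]{Xu0}. The inverse cannot be dropped when $m\ge2$ and $q^2\ne1$. Indeed, for $Tq^{[\Omega]}S^{-1}$ the diagonal entries at $e_1\otimes e_1\otimes e_2$ of the two sides of the braid relation differ by $2q(q-q^{-1})^2$, up to sign.

With the branch $\arg z=-\pi$, one has $S_+=S^{-1}q^{-2[\Omega]}$. Since $S$ commutes with $[\Omega]$, the printed multiplier $q^{[\Omega]}S_+$ equals $R^{-1}$. The base point of \cite{Xu} lies in the chamber $x_1<\dots<x_n$. Reversing the order of the coordinates and of the tensor factors in Theorem \ref{main} shows that $\rho_i$ has matrix $R^{i,i+1}T_i$ in that chamber. Hence $\rho_i^{-1}$ has matrix $T_i\circ(q^{[\Omega]}S_+)^{i,i+1}$. This is exactly the formula of \cite{Xu}, with loops acting by inverse holonomy, as they do when paths are composed from left to right.

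\end{document}
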